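\documentclass[aps,pra,11pt,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\pt}{\partial_t}
\newcommand{\br}{\vec{r}}
\newcommand{\bR}{\vec{R}}
\newcommand{\bu}{\vec{u}}
\newcommand{\bv}{\vec{v}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Time in quantum mechanics: \\ Closed systems with a quantum clock and the accuracy of their trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If time is read from a quantum clock, Bohmian trajectories are replaced by the clock-dependent trajectories that Schild obtained from the Exact Factorization of a stationary state.
This raises the questions of whether a closed system can show a given dynamics in this way, and of how close its trajectories can come to the Bohmian ones.
Here, both are answered.
The velocity of a system relative to its clock is shown to obey an exact vorticity law, and locally this law is the only restriction on it.
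For any smooth solution of the time-dependent Schr\"odinger equation and any node-free bundle of its trajectories, a normalizable eigenstate of a time-reversal invariant Hamiltonian is constructed in which a clock advances on a ring.
Its potential is exactly the prescribed one on the bundle, and it reproduces the wavefunction and the trajectories there with an error of order $1/K$, where $K/2$ is the kinetic energy of the clock.
The smallest velocity error that any clock can achieve is asymptotically $D/K$, with an explicit constant $D$ that vanishes only if the Bohmian velocity field is everywhere parallel to its time derivative.
For a one-dimensional system, a clock of finite mass can reproduce the trajectories exactly.
As an illustration, $D$ is calculated for a circling wavepacket, whose trajectories are found to precess.
\end{abstract}

\maketitle

The time in the time-dependent Schr\"odinger equation (TDSE) is supplied by something outside of the quantum system.
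A closed system has no outside, hence its time has to be read from one of its own parts, the clock.
The whole, called the super-system, is then described by a time-independent Schr\"odinger equation (TISE).
This idea underlies the Page-Wootters approach \cite{page} as well as the semi-classical approach of Briggs and Rost \cite{briggs}.
With the Exact Factorization \cite{abedi}, the latter was extended to a clock-dependent Schr\"odinger equation in which the clock remains quantum-mechanical \cite{schild18}.

In recent years, much progress has been made for clocks that interact with the system.
Gemsheim and Rost derived a TDSE for arbitrary couplings, with an effective potential that depends on the global state \cite{gemsheim}.
Chataignier and Smith obtained a unitary relational evolution with a gauge-fixed inner product \cite{chataignier}, and approaches of this kind have been compared with the Exact Factorization \cite{semiao}.
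These works are concerned with states and probabilities.

Less is known about the trajectories of quantum hydrodynamics and Bohmian mechanics \cite{madelung,bohm}.
A stationary state can guide a non-trivial motion \cite{struyve}, and an approximate TDSE for a subsystem is expected if the remaining trajectories are nearly classical \cite{nikolic}.
D\"urr, Goldstein, and Zangh\`i derived the Born rule for stationary states under the assumption that clock variables exist \cite{dgz}.
The closest work is that of Schild \cite{schild19}, who derived clock-dependent hydrodynamic equations and trajectories.
His example, however, needs an external time, and he pointed out the difficulty of finding a closed model that shows a dynamics at all.
Also, the relation of the clock-dependent trajectories to the Bohmian ones was given as a correspondence of terms, without an estimate of the difference.

In this article, closed models are constructed for an arbitrary smooth dynamics, and the smallest possible difference is determined, including its prefactor.
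Section \ref{sec:td} introduces the time-dependent dynamics that is to be reproduced.
In section \ref{sec:cd}, an exact law for the vorticity of clock-dependent trajectories is derived, and in section \ref{sec:closed} it is shown how a local flow is completed to a bound state.
Thereafter, section \ref{sec:limit} establishes the classical limit of the clock and section \ref{sec:best} gives the optimal accuracy.
Two models are presented in section \ref{sec:model}, and the scope of the results is discussed in section \ref{sec:discussion}.

We set $\hbar=1$ and collect the mass-weighted coordinates of all particles of the system in $\br\in\mathbb{R}^d$, with gradient $\nabla$.
The wedge product is $(\vec a\wedge\vec b)_{ij}=a_ib_j-a_jb_i$.
Constants implied by $O(\cdot)$ may depend on the prescribed dynamics and on the region considered, but not on the parameter $K$ of the clock.

\section{Time-dependent quantum trajectories}
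\label{sec:td}

Let $\varphi=\sqrt{\rho}\,e^{is}$ be a normalized solution of the TDSE
\begin{align}
 i\pt\varphi=\left(-\tfrac12\nabla^2+V(t,\br)\right)\varphi
 \label{eq:tdse}
\end{align}
on an open time interval that contains $[0,T]$.
With the Bohmian velocity field $\bv=\nabla s$, we have away from the nodes
\begin{align}
 \pt\rho+\nabla\cdot(\rho\bv)=0,\qquad
 V=-\pt s-\frac{\bv^2}{2}+\frac{\nabla^2\sqrt\rho}{2\sqrt\rho}.
 \label{eq:madelung}
\end{align}
The Bohmian trajectory that starts at $\br_0$ at $t=0$ is denoted by $X_t(\br_0)$.

Let $B$ be a finite union of disjoint closed balls whose trajectories exist for $0\le t\le T$, and let $B_t=X_t(B)$.
We call
\begin{align}
 \cB=\{(t,\br):\ 0\le t\le T,\ \br\in B_t\}
\end{align}
a \emph{bundle} if $V$ and $\varphi$ are smooth and $\varphi\ne0$ in a neighborhood of $\cB$.
Each component of a bundle is contractible, hence the phase of a nodeless function is single-valued on it.
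Enlarging the balls and the time interval slightly gives a bundle that contains $\cB$ in its interior.

Nodes and singularities outside of $\cB$ are allowed, and they cost arbitrarily little probability in the usual situation.
Suppose that almost every trajectory stays, for $0\le t\le T$, in the open set where $V$ and $\varphi$ are smooth and $\varphi\neq0$.
This is known for large classes of potentials and states, including Coulomb systems \cite{berndl,teufel}.
The initial points of these trajectories form an open set of probability one.
By Vitali's covering theorem, there are then bundles whose probability $\int_B\rho(0,\br)\,d\br$ is as close to one as desired.

\section{Clock-dependent quantum trajectories}
\label{sec:cd}

The clock has any number of coordinates $\bR$, scaled to a common mass $M$, and it may be subject to a vector potential $\vec{\mathcal A}(\bR)$.
The state of the super-system solves
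\begin{align}
 \left(\frac{(-i\nabla_{\bR}+\vec{\mathcal A})^2}{2M}-\frac{\nabla^2}{2}+W(\bR,\br)\right)\psi=E\psi
 \label{eq:tise}
\end{align}
and is assumed to be smooth in the region considered.
It is factorized as $\psi=\chi(\bR)\phi(\br|\bR)$, where $|\chi|^2=\int|\psi|^2d\br$ and $\phi$ is the conditional wavefunction.
In terms of the phase $S$ of $\psi$, the trajectories of \cite{schild19} are the solutions of
\begin{align}
 \frac{d\br}{d\tau}=\nabla S,\qquad
 \frac{d\bR}{d\tau}=\frac{\nabla_{\bR}S+\vec{\mathcal A}}{M}.
 \label{eq:traj}
\end{align}

The parameter $\tau$ is not observable.
To eliminate it, we choose a \emph{reading} of the clock, i.e., a smooth function $t(\bR)$ with $\nabla_{\bR}t\ne0$.
Its rate along a trajectory is $\lambda=dt/d\tau$, and we say that the clock \emph{runs} where $\psi\ne0$ and $\lambda\neq0$.
There, the velocity of the system relative to the clock is
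\begin{align}
 \bu=\frac{d\br}{dt}=\frac{\nabla S}{\lambda}.
\end{align}
This is the field that has to be compared with $\bv$.

A \emph{clock line} is a curve $\bR(t)$ with $d\bR/dt=\nabla_{\bR}t/|\nabla_{\bR}t|^2$.
It is parametrized by the reading and crosses the surfaces of equal reading orthogonally.
If the clock has only one coordinate, the clock line is just its configuration space.
We restrict all fields to one clock line, so that they become functions of $(t,\br)$, and we define
\begin{align}
 K(t)=M\left|\frac{d\bR}{dt}\right|^2 .
\end{align}
Thus, $K/2$ is the kinetic energy of a clock that moves along the line at unit rate.
From \eqref{eq:traj} we get $K\lambda=(d\bR/dt)\cdot(\nabla_{\bR}S+\vec{\mathcal A})$.
After the $\br$-independent function $\int\vec{\mathcal A}\cdot d\bR$ is absorbed in $S$, it follows that
\begin{align}
 \pt S=K\lambda,\qquad \nabla S=\lambda\bu .
 \label{eq:dS}
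\end{align}
Equality of the mixed derivatives of $S$ gives $K\nabla\lambda=\pt(\lambda\bu)$ and $\lambda\,\nabla\wedge\bu=\bu\wedge\nabla\lambda$.
Inserting the first relation into the second and using $\bu\wedge\bu=0$, the rate drops out.

\medskip\noindent{\bf Result 1.}
{\it For every super-system, reading, and clock line, wherever the clock runs,}
\begin{align}
 \nabla\wedge\bu=\frac{\bu\wedge\pt\bu}{K}.
 \label{eq:vort}
\end{align}

Mathematically, \eqref{eq:vort} is the Frobenius condition for a flow that is orthogonal to a family of hypersurfaces, as is familiar from relativity \cite{wald}.
Its importance here is that it contains neither $W$ nor $|\psi|$.
A Bohmian velocity field has no vorticity.
Hence, no clock of finite mass can give $\bu=\bv$ in a region unless $\bv\wedge\pt\bv=0$ there.

\section{Closed super-systems with a running clock}
\label{sec:closed}

For a bound state with one clock coordinate $R$, the net probability flux through a surface of constant $R$ does not depend on $R$.
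If $R$ ranges over a line, this flux is also integrable over $R$ and thus zero, so the clock cannot advance everywhere.
We therefore put the clock on a ring and take the reading proportional to the arc length.
Then $K$ is constant and the Hamiltonian is
\begin{align}
 \hat H=-\frac{\pt^2}{2K}-\frac{\nabla^2}{2}+W(t,\br),
 \label{eq:ring}
\end{align}
where $t$ is a periodic coordinate whose range includes $[0,T]$.
By a \emph{closed model} we mean a Hamiltonian \eqref{eq:ring} and an eigenfunction $\psi$ such that
\begin{itemize}
\item $W$ is real and smooth, and it equals $(\br^2-d)/2$ outside of a compact set;
\item $\psi$ is normalizable and nodeless, and $\lambda>0$ everywhere.
\end{itemize}
Such a Hamiltonian is time-reversal invariant and has a discrete spectrum.

Let $\psi=Ae^{i(Kt+\sigma)}$ with $A>0$ and $E=K/2$.
Then $\lambda=1+\pt\sigma/K$ and $\bu=\nabla\sigma/\lambda$.
With $f=\lambda A^2$, the imaginary and real parts of $\hat H\psi=E\psi$ are
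\begin{align}
 0&=\pt f+\nabla\cdot(f\bu), \label{eq:cont}\\
 W&=-\pt\sigma-\frac{(\nabla\sigma)^2}{2}+\frac{\nabla^2A}{2A}
 +\frac{1}{2K}\left(\frac{\pt^2A}{A}-(\pt\sigma)^2\right). \label{eq:W}
\end{align}
The flux density $f$ is the distribution of the positions at which the trajectories pass a given reading.
Equation \eqref{eq:W} can always be satisfied by the choice of $W$.
The difficulty is that \eqref{eq:cont} needs a solution which returns to itself after one revolution of the clock.
This is achieved with a mirror construction, an idea that is known from the plugs used in the theory of flows \cite{wilson}.

\medskip\noindent{\bf Result 2.}
{\it Let $\sigma(t,\br)$ be real, smooth, and compactly supported in $\mathbb{R}^{1+d}$, with $\lambda=1+\pt\sigma/K>0$.
Let $f_0(\br)>0$ be smooth and a multiple of $e^{-\br^2}$ outside of a compact set, and let $f$ solve \eqref{eq:cont} with $f(0,\cdot)=f_0$.
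Then there is a closed model with $\psi=\sqrt{f/\lambda}\,e^{i(Kt+\sigma)}$ on an interval of readings that contains $[0,T]$ and the support of $\sigma$.
All of its trajectories are periodic.}
\medskip

To see this, note that $\bu$ is smooth and compactly supported.
Hence $f$ exists for all $t$, is smooth and positive, and equals $f_0$ for large $|\br|$.
Choose $t_-<0$ and $t_+>T$ such that the support of $\sigma$ lies strictly between them and $K(t_+-t_-)$ is a multiple of $\pi$.
Continue the functions from $[t_-,t_+]$ by
\begin{align}
 \sigma(2t_+-t,\br)=-\sigma(t,\br),\qquad f(2t_+-t,\br)=f(t,\br),
\end{align}
and then periodically with period $2(t_+-t_-)$.
Near $t_\pm$ we have $\sigma=0$ and $\pt f=0$, so the continuation is smooth.
Under the reflection, $\lambda$ is even and $\bu$ is odd.
Consequently, $\lambda>0$ and \eqref{eq:cont} hold on the whole ring.
The factor $e^{iKt}$ is single-valued by the choice of $t_\pm$.
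Now define $W$ by \eqref{eq:W}.
It is real and smooth because $A>0$.
For large $|\br|$, we have $\sigma=0$ and $A\propto e^{-\br^2/2}$, so that $\psi$ is normalizable and $W=(\br^2-d)/2$.
Finally, as $\bu$ is odd, every trajectory obeys $\br(2t_+-t)=\br(t)$ and closes after one revolution.
This proves Result 2.

A first consequence is the converse of Result 1: \emph{every smooth field $\bu$ that obeys \eqref{eq:vort} with constant $K$ near a point is, near that point, the velocity field of a closed model.}
Indeed, \eqref{eq:vort} states that the vector fields $\partial_{r_j}-(u_j/K)\pt$ commute.
By the Frobenius theorem, there is a function $S_0$ near the point, taken as the origin, with $\pt S_0>0$ and $K\nabla S_0=\bu\,\pt S_0$.
Choose cutoff functions $0\le\zeta_1(t),\zeta_2(\br)\le1$ of small support that equal one near the origin, with $t\zeta_1'\le0$.
For $\sigma=\zeta_1\zeta_2(\epsilon S_0-Kt)$ we find
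\begin{align}
 K\lambda=K(1-\zeta_1\zeta_2)+\epsilon\,\zeta_1\zeta_2\,\pt S_0+\zeta_1'\zeta_2(\epsilon S_0-Kt).
\end{align}
The sum of the first two terms is positive.
The third is non-negative for small $\epsilon>0$, because $\zeta_1'$ vanishes near $t=0$.
Thus Result 2 applies, and near the origin the phase is $\epsilon S_0$, which gives the velocity $\bu$.

\section{The classical limit of the clock}
\label{sec:limit}

We now show that a closed model can contain the prescribed dynamics together with the prescribed potential.
The gauge of the Exact Factorization is fixed by giving $\chi$ the phase $Kt$.

\medskip\noindent{\bf Result 3.}
{\it For every bundle $\cB$ and all sufficiently large $K$, there is a closed model with $W=V$ on $\cB$ and $\lambda=1+O(1/K)$ everywhere, such that uniformly on $\cB$}
\begin{align}
 \phi=\varphi+O(1/K),\qquad f=\rho+O(1/K),\qquad \bu=\bv+O(1/K).
 \label{eq:conv}
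\end{align}
{\it Here $f$ is normalized by $\int f\,d\br=1$, and the last estimate also holds for the first derivatives.
For $0\le t\le T$, the clock-dependent trajectory that starts at $\br_0\in B$ differs from $X_t(\br_0)$ by $O(1/K)$ in position and velocity.}
\medskip

In particular, the kinetic energy of the clock is $K\lambda^2/2=K/2+O(1)$ on every trajectory.

For the derivation, take a bundle $\cB'$ that contains $\cB$ in its interior, and let $U\supset\cB'$ be the interior of a still larger bundle.
Let $0\le\zeta\le1$ be a smooth function with compact support in $U$ that equals one near $\cB'$, and let $\zeta_0(\br)=\zeta(0,\br)$.

The first step is to find an exact solution of the TISE near $\cB'$.
The function $e^{iKt}\Phi$ solves it with potential $V$ and energy $K/2$ if
\begin{align}
 (\hat L-V)\Phi=0,\qquad \hat L=i\pt+\frac{\pt^2}{2K}+\frac{\nabla^2}{2}.
\end{align}
By \eqref{eq:tdse}, $\Phi=\varphi+\varphi_1/K$ has this property near $\cB'$ provided that
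\begin{align}
 (\hat L-\zeta V)\varphi_1=-\tfrac12\zeta\,\pt^2\varphi=:F.
 \label{eq:phi1}
\end{align}
This equation is elliptic, so it cannot be treated as an initial value problem in $t$, and boundary conditions can lead to resonances as $K$ varies.
We avoid both problems with the shifted Fourier lattice of H\"ahner \cite{hahner}.

Enclose $U$ in a cube of side $\Lambda$ in $(t,\br)$-space and write $\varphi_1=e^{\kappa r_1}y$, where $y$ is periodic on the cube and $\kappa=\beta+i\pi/\Lambda$ with $\beta>0$.
The operator $e^{-\kappa r_1}\hat Le^{\kappa r_1}$ multiplies the Fourier mode $e^{i(\nu t+\vec k\cdot\br)}$ by
\begin{align}
 -\nu-\frac{\nu^2}{2K}+\frac{(\kappa+ik_1)^2}{2}-\frac12\sum_{j>1}k_j^2 .
\end{align}
The imaginary part of this number is $\beta(k_1+\pi/\Lambda)$.
As $k_1$ is a multiple of $2\pi/\Lambda$, its modulus is at least $\pi\beta/\Lambda$.
The operator thus has an inverse $\hat G$ of norm at most $\Lambda/(\pi\beta)$ on every periodic Sobolev space $H^n$, \emph{independently of $K$}.
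Fix $n>(d+1)/2+3$, and fix $\beta$ so large that $\hat G\zeta V$ has norm at most $1/2$ on $H^n$.
Then
\begin{align}
 y=\sum_{j\ge0}(\hat G\zeta V)^j\,\hat G\,(e^{-\kappa r_1}F)
\end{align}
yields a solution of \eqref{eq:phi1} that is bounded in $H^n$, and hence in $C^3$, uniformly in $K$.
It is smooth inside the cube by elliptic regularity.
For large $K$, it follows that $\Phi$ has no nodes on the support of $\zeta$, and that its phase is $s_K=s+O(1/K)$ in $C^3$ there.

The second step is to close this solution.
We set $\sigma=\zeta s_K$.
Then $\lambda=1+O(1/K)$ and $\bu=\nabla(\zeta s)+O(1/K)$, both uniformly in $C^2$.
Further, we set
\begin{align}
 f_0=\zeta_0\,(\lambda|\Phi|^2)\big|_{t=0}+c\,(1-\zeta_0)\,e^{-\br^2}.
 \label{eq:f0}
\end{align}
Because $\int\zeta_0\,\rho(0,\br)\,d\br<1$, for large $K$ there is a $c>0$ with $\int f_0\,d\br=1$.
Result 2 now provides a closed model.

By Gronwall's inequality, the trajectory of $\bu$ through any point of $\cB$ stays within $O(1/K)$ of the Bohmian trajectory through that point for $0\le t\le T$.
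This gives the statement about the trajectories, and it shows that they remain in $\cB'$ for large $K$.
In $\cB'$, both $f$ and $\lambda|\Phi|^2$ solve \eqref{eq:cont}, and they agree at $t=0$.
Hence they agree on $\cB$.
We conclude that $\psi=e^{iKt}\Phi$ on $\cB$, and therefore $W=V$ there.
Finally, $|\chi|^2=\int(f/\lambda)\,d\br=1+O(1/K)$, so that $\phi=\Phi/|\chi|=\varphi+O(1/K)$ on $\cB$.
This proves Result 3.

\section{The best possible clock}
\label{sec:best}

One might hope to do better with a cleverly chosen coupling, with more degrees of freedom for the clock, or with a non-uniform reading.
To decide this, consider any super-system \eqref{eq:tise} and any clock line with readings $0\le t\le T$, such that the clock runs on $\cB$.
We measure its error by
\begin{align}
 \delta=\max_{\cB}|\bu-\bv|
\end{align}
and define the constant
\begin{align}
 D=\sup_{0\le t\le T}\ \sup_{\gamma}\ \frac{1}{|\gamma|}\left|\oint_\gamma(\pt s)\,\bv\cdot d\br\right| .
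 \label{eq:D}
\end{align}
Here, $\gamma$ ranges over the piecewise smooth closed curves in the interior of $B_t$, and $|\gamma|$ is the length.
The quantity $-\pt s$ is the local energy in \eqref{eq:madelung}, so $D$ measures the circulation of energy times velocity.
It depends only on $\varphi$ and $\cB$, and it is not changed if a function of time is added to $V$.
The curl of $(\pt s)\bv$ is $\pt\bv\wedge\bv$.
Hence $D=0$ if and only if $\bv\wedge\pt\bv=0$ on $\cB$.

\medskip\noindent{\bf Result 4.}
{\it (a) For every sequence of super-systems, readings, and clock lines as above with $\min_tK(t)\to\infty$, and with $K=\max_tK(t)$,}
\begin{align}
 \liminf K\delta\ge D .
\end{align}
{\it (b) For every $\epsilon>0$ and all sufficiently large $K$, there is a closed model with $\delta\le(D+\epsilon)/K$.}

\noindent{\it (c) If $d=1$, then for all sufficiently large $K$ there is a closed model with $\bu=\bv$ and $f=\rho$ exactly on $\cB$.}

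\noindent{\it The models in (b) and (c) satisfy \eqref{eq:conv} and $W=V+O(1/K)$ on $\cB$.}
\medskip

Thus, the smallest possible error is $(D+o(1))/K$.
Part (a) assumes nothing about $W$, about boundary conditions, or about derivatives of $\bu$.

We start with (a).
As derivatives of $\bu$ are not controlled, we use an integrated form of \eqref{eq:vort}.
By passing to a subsequence we may assume that $K\delta$ is bounded, so that $\delta\to0$.
Fix $0<t_*<T$ and a closed curve $\gamma(\ell)$, $0\le\ell\le L$, in the interior of $B_{t_*}$, parametrized by arc length.
Let $\Delta>0$ be so small that $(t,\gamma(\ell))\in\cB$ for $|t-t_*|\le\Delta$.
In the following, constants do not depend on $\Delta$, and $o(1)$ refers to the limit along the sequence at fixed $\Delta$.

For $|t_0-t_*|\le\Delta/2$, we lift the curve to $(t(\ell),\gamma(\ell))$ by solving
\begin{align}
 K(t)\,\frac{dt}{d\ell}=-\bu(t,\gamma)\cdot\gamma',\qquad t(0)=t_0 .
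 \label{eq:lift}
\end{align}
Since $\bu$ is bounded and $\min K\to\infty$, the lift eventually stays in $|t-t_*|\le\Delta$.
By \eqref{eq:dS}, $S$ is constant along it.
But $S$ is single-valued on $\cB$ and strictly monotonic in $t$ at the point $\gamma(0)$, because the clock runs.
Hence $t(L)=t_0$, and integration of \eqref{eq:lift} shows that $\int\bu\cdot\gamma'\,d\ell=0$ along the lift.
Also $\int\bv(t_0,\gamma)\cdot\gamma'\,d\ell=0$, as $\bv$ is a gradient.
With the abbreviations
\begin{align}
 h(\ell)=s(t_*,\gamma(\ell))-s(t_*,\gamma(0)),\qquad q(\ell)=\pt s(t_*,\gamma(\ell)),
\end{align}
the mean value theorem gives
\begin{align}
 L\delta\ \ge\ \left|\int_0^L\big[\bv(t(\ell),\gamma)-\bv(t_0,\gamma)\big]\cdot\gamma'\,d\ell\right|
 =\left|\int_0^L\big(t(\ell)-t_0\big)\big(q'(\ell)+O(\Delta)\big)\,d\ell\right| .
 \label{eq:loop}
\end{align}

The function $K(t)$ may vary rapidly, so we average over $t_0$.
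Let $\xi=\int K(t)\,dt$, with increasing inverse $t=\theta(\xi)$, and let $\xi_0$ correspond to $t_0$.
It ranges over an interval $[\xi_1,\xi_2]$ of length at most $K\Delta$.
From \eqref{eq:lift},
\begin{align}
 t(\ell)=\theta\big(\xi_0-h(\ell)+O(\Delta+\delta)\big)
 \label{eq:tl}
\end{align}
uniformly in $\xi_0$.
As $\theta'\le1/\min K\to0$, we have for bounded $x$
\begin{align}
 \int_{\xi_1}^{\xi_2}\big[\theta(\xi_0+x)-\theta(\xi_0)\big]d\xi_0
 =\int_0^x\big[\theta(\xi_2+x')-\theta(\xi_1+x')\big]dx'
 =x\Delta+o(1).
\end{align}
The monotonicity of $\theta$ allows us to bound \eqref{eq:tl} from both sides by such constant shifts.
This yields, uniformly in $\ell$,
\begin{align}
 \int_{\xi_1}^{\xi_2}\big(t(\ell)-t_0\big)d\xi_0&=-h(\ell)\Delta+O(\Delta^2)+o(1),\\
 \int_{\xi_1}^{\xi_2}\big|t(\ell)-t_0\big|\,d\xi_0&=O(\Delta)+o(1).
\end{align}
Integrating \eqref{eq:loop} over $\xi_0$, we obtain
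\begin{align}
 K\Delta\,L\delta\ \ge\ \Delta\left|\int_0^Lh\,q'\,d\ell\right|-O(\Delta^2)-o(1).
\end{align}
An integration by parts turns the integral into $-\oint_\gamma(\pt s)\bv\cdot d\br$ at time $t_*$.
We divide by $L\Delta$, take the limit along the sequence, and then let $\Delta\to0$.
The supremum over $\gamma$ and $t_*$ gives (a), the end points $t_*=0,T$ being included by continuity.

For (b), we need a smooth function $g(t,\br)$ with
\begin{align}
 |\nabla g-(\pt s)\bv|\le D+\epsilon/2\quad\text{on }\cB .
 \label{eq:g}
\end{align}
It is found with a duality argument that is standard for Ma\~n\'e's critical value \cite{contreras}.
Fix $t$ and assign to a path in the interior of $B_t$ the cost $\int[(\pt s)\bv\cdot d\br+D\,|d\br|]$.
In each component, let $g_t(\br)$ be the infimum of the cost of the paths from a fixed base point to $\br$.
By \eqref{eq:D}, no closed path has a negative cost, hence $g_t$ is finite.
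Appending a short straight segment to a path shows that $g_t$ is locally Lipschitz, with $|\nabla g_t-(\pt s)\bv|\le D$ almost everywhere.

To make it smooth up to the boundary, shrink each ball of $B$ about its center by a factor close to one, and conjugate this map with $X_t$.
The resulting map is $C^1$-close to the identity and takes a neighborhood of $B_t$ into a compact subset of the interior.
Composing it with a mollification of $g_t$ gives a smooth function that obeys the bound $D+\epsilon/4$ on $B_t$.
By continuity, the same function obeys \eqref{eq:g} at nearby times.
The bound is preserved under convex combinations, so a partition of unity in $t$ provides $g$, which we extend smoothly to $\mathbb{R}^{1+d}$.

Now apply Result 2 with $\sigma=\zeta(s+g/K)$ and with $f_0$ as in \eqref{eq:f0}, but with $\rho$ in place of $\lambda|\Phi|^2$.
On $\cB$, the velocity is
\begin{align}
 \bu=\frac{\bv+\nabla g/K}{1+\pt s/K+\pt g/K^2}
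 =\bv+\frac{\nabla g-(\pt s)\bv}{K}+O(K^{-2}),
\end{align}
so that $\delta\le(D+\epsilon)/K$ for large $K$.
The field $\bu$, and with it $f$, depends smoothly on the parameter $1/K$.
At $1/K=0$ we have $\bu=\bv$ and $f=\rho$ on $\cB$.
Hence $A=\sqrt\rho+O(1/K)$ and $\sigma=s+O(1/K)$ there, together with their derivatives.
This gives \eqref{eq:conv}, and comparison of \eqref{eq:W} with \eqref{eq:madelung} gives $W=V+O(1/K)$.

For (c), let $\tilde v=\partial_r(\zeta s)$.
From a point $(t,r)$, follow the curve $dt/dr=-\tilde v/K$ to a fixed position to the left of the support of $\zeta$, and call the reading reached there $\tilde t(t,r)$.
This function is constant along the curves, so $K\partial_r\tilde t=\tilde v\,\pt\tilde t$.
Moreover, $K(\tilde t-t)$ is the integral of $\tilde v\,dr$ along the curve.
It depends smoothly on $1/K$ and equals $\zeta s$ at $1/K=0$.
We can therefore apply Result 2 for large $K$ with $\sigma=\zeta K(\tilde t-t)$ and with the same $f_0$ as in (b).
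Near $\cB$ the phase is $K\tilde t$, and thus $u=v$ exactly.
Then $f$ and $\rho$ obey the same continuity equation with the same initial values on $B$, and they agree on $\cB$.
The remaining estimates follow as in (b), which completes the proof of Result 4.

\section{Application to models of a particle in a harmonic trap}
\label{sec:model}

As a first example, we take a coherent state in the planar trap $V=\omega^2\br^2/2$ whose center moves on the circle $\vec x(t)=a(\cos\omega t,\sin\omega t)$.
Up to a function of time, its phase is $s=\dot{\vec x}\cdot\br$.
Hence $\bv=\dot{\vec x}$, and the Bohmian trajectories are translated copies of the circle.
Let $B_t$ be the disc of radius $b$ around $\vec x(t)$, and let $\vec y=\br-\vec x$.
Up to a gradient,
\begin{align}
 (\pt s)\,\bv=\tfrac12\big[(\ddot{\vec x}\cdot\vec y)\,\dot{\vec x}-(\dot{\vec x}\cdot\vec y)\,\ddot{\vec x}\big].
\end{align}
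This field has magnitude $a^2\omega^3|\vec y|/2$ and is tangent to the circles around the center.
The supremum in \eqref{eq:D} is thus approached at the rim of the disc, and $D=a^2\omega^3b/2$.
With $E_{\rm kin}=a^2\omega^2/2$ and $E_{\rm clock}=K/2$, the smallest possible relative error is asymptotically
\begin{align}
 \frac{\delta}{|\bv|}=\frac{b}{2a}\,\frac{E_{\rm kin}}{E_{\rm clock}} .
\end{align}

The error has a simple geometric effect.
In the models of Result 3, we have $\nabla\bu=O(1/K)$, and \eqref{eq:vort} gives the vorticity $a^2\omega^3/K+O(K^{-2})$.
After one period $2\pi/\omega\le T$, the Jacobian matrix of the flow is $1+\int\nabla\bu\,dt+O(K^{-2})$.
Its symmetric part depends on the model, but its antisymmetric part is fixed to first order.
Neighboring trajectories have turned around each other, in the sense of the orbit, by the angle
\begin{align}
 \frac{\pi a^2\omega^2}{K}=\pi\,\frac{E_{\rm kin}}{E_{\rm clock}}
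\end{align}
up to $O(K^{-2})$.
This is the formula of the Thomas precession \cite{thomas} with the squared speed of light replaced by $-K$.

The second example is elementary and needs no coupling at all.
Take \eqref{eq:ring} with $W=\br^2/2$ in the plane, a ring of period $2\pi$, and $K=n-1/2$ for a positive integer $n$.
The levels $n$ and $n-1$ of the clock then differ by exactly one quantum of the oscillator.
With $z=r_1+ir_2$,
\begin{align}
 \psi=e^{int}\left(1+ze^{-it}\right)e^{-\br^2/2}
\end{align}
is a normalizable eigenfunction.
Its marginal density is constant, and in a suitable gauge its conditional wavefunction is exactly the solution $\varphi\propto(e^{-it}+ze^{-2it})e^{-\br^2/2}$ of the TDSE.
Nevertheless, \eqref{eq:dS} gives
\begin{align}
 \bu=\frac{\bv}{\lambda},\qquad
 \lambda=1+\frac{1-\br^2}{2K\,|1+ze^{-it}|^2}.
\end{align}
Thus, even an exact TDSE for the conditional wavefunction does not make the trajectories Bohmian.
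In a small region adjacent to the node the clock runs backwards, which illustrates why the uniform estimates are stated for node-free bundles.

\section{Discussion}
\label{sec:discussion}

The difficulty raised in \cite{schild19} can be overcome within non-relativistic quantum mechanics.
A normalizable eigenstate of a real Hamiltonian can contain any smooth Schr\"odinger dynamics on a bundle, with a clock that never stops and with an error of order $1/K$.
In these models, the origin of the dynamics is the winding of the phase around the ring.
Closedness itself imposes no local condition on the trajectories, as the only such condition is the vorticity law \eqref{eq:vort}, which holds for open super-systems as well.

The same law limits how well Bohmian mechanics can be recovered.
Unless $\bv\wedge\pt\bv$ vanishes, the velocity error is asymptotically at least $D/K$, and this value can be approached.
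There is no conflict with the exponential accuracy of quasi-ideal clocks \cite{woods}, which concerns quantum states and clock Hamiltonians of a different form.
The bound is also invisible for one-dimensional systems, where the trajectories and their Born statistics can be reproduced exactly.

Some restrictions have to be kept in mind.
First, the potential outside of the bundle is adapted to the state, so that one closed model represents one history, followed by its time reverse.
Some tuning or symmetry cannot be avoided for real Hamiltonians: a non-degenerate eigenfunction is real up to a constant phase and shows no motion, and non-degeneracy is generic, e.g.\ on compact configuration spaces \cite{uhlenbeck}.
We also do not explain why the super-system is in the state $\psi$ rather than in a real combination of $\psi$ and $\bar\psi$, a question that was stressed by Barbour \cite{barbour}.
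Second, with $W=V$ exactly we have attained the optimal order of the error, whereas the optimal constant was attained by allowing $W-V=O(1/K)$.
Third, the lower bound concerns the largest deviation of the velocity, and no corresponding bound is claimed for positions or for mean deviations.
Finally, spin and vector potentials that depend on $\br$ were excluded.
Both can contribute to the vorticity, and it would be interesting to know if they can compensate for the precession that is caused by the clock.

\end{document}
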